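\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Op}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\BB}{\mathbf B}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{\textbf{\boldmath #1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sq}{Sq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
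\newtheorem{defn}[thm]{Definition}

\title{Braided Monoidal $n$-Categories Are Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baez and Neuchl embedded every braided monoidal 2-category in the center of a monoidal 2-category. Working with the homotopy-coherent definition of center, we show that such an embedding can be chosen to be an equivalence. More generally, for $k\ge1$, every $(k+1)$-tuply monoidal $n$-category is the center of a $k$-tuply monoidal $n$-category provided that $k\le2$ or $n\le k+1$. We then use rotations of little discs to give counterexamples for every $k\ge3$. They exist whenever $n\ge k+11$, and already for $n\ge k+2$ if $k\equiv0,3 \pmod 4$. Thus the center construction is essentially surjective for all $n$ exactly when $k=1,2$, and for all $k\ge 1$ exactly when $n\le4$.
\end{abstract}

\maketitle

\section{Introduction}

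Taking the center makes an algebraic structure more commutative. The center of a monoid is a commutative monoid, and the center of a monoidal category is braided \cite{JS}. Baez and Dolan \cite{BD} placed these facts in their periodic table of $k$-tuply monoidal $n$-categories, which are $(n+k)$-categories with a single $j$-morphism for each $j<k$. They proposed that the $k$-fold endomorphisms of the identity functor of such an $(n+k)$-category $\C$ should form a $(k+1)$-tuply monoidal $n$-category $\Z(\C)$, its center.

Baez and Neuchl \cite{BN} modeled the case $n=2$, $k=1$ by explicit semistrict formulas. They also proved that a braided monoidal 2-category $\B$ embeds in its own center. Crans \cite{Crans} corrected the treatment of units and constructed the centers for $k=2,3$, and Gurski \cite{Gurski} extended strictification to all braided monoidal bicategories. The general definition has since become rigorous. Lurie \cite[\S5.3]{HA} proved that an $E_k$-algebra has a center, which is an $E_{k+1}$-algebra. Gepner and Haugseng \cite{GH} identified $k$-tuply monoidal $n$-categories with $E_k$-algebras in $n$-categories. Stenzel \cite{Stenzel} showed that braided and sylleptic monoidal bicategories are precisely the $E_2$- and $E_3$-algebras in bicategories. Throughout, `center' refers to this general definition, as described in \cite[\S1.1]{BN}. We do not use the semistrict formulas.

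The embedding $\B\to\Z(\B)$ is seldom an equivalence, since an object usually has many half-braidings besides the one supplied by the braiding of $\B$. One may hope to do better with the center of something larger than $\B$. The strongest possible embedding theorem would answer the following question affirmatively:
\begin{quote}
\emph{Is every $(k+1)$-tuply monoidal $n$-category equivalent to the center of a $k$-tuply monoidal $n$-category?}
\end{quote}
For $k=0$ the answer is no. Here $\Z(\C)=\End(\C)$ contains constant functors unless $\C$ is empty, so it is never a nontrivial group. For $k\ge n+1$ the answer is yes, because in the stable range $\B$ is its own center. In between, experience with fusion categories suggests strong restrictions: a braided fusion category is the center of a fusion category only if it is nondegenerate and contains a Lagrangian algebra \cite{DMNO}.

Our first goal is to show that, without finiteness conditions, there are no restrictions at all when $k=1,2$, or when $k\ge1$ and $n\le k+1$ (Theorem~\ref{realize}). In particular, every braided monoidal 2-category $\B$ is a full monoidal sub-2-category of some $\C$ for which the forgetful functor $\Z(\C)\to\C$ identifies $\Z(\C)$, with its braiding, with $\B$. For $k=1,2$ the result holds equally for $(\infty,n)$-categories.

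Our second goal is to show that the answer is no for every $k\ge3$ once $n\ge k+11$ (Theorem~\ref{obstruct}). If $k\equiv0,3\pmod4$ it is no as soon as $n\ge k+2$, so for these $k$ the two theorems settle the question for every $n$. Figure~\ref{table} shows the first few rows.

\begin{figure}[ht]
\centering
{\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
 & $n\le4$ & $n=5$ & $n=6$ & $n=7$ & $n=8$ & $n=9$ & $n\ge13$\\ \hline
$k=0$ & no & no & no & no & no & no & no\\ \hline
$k=1$ & yes & yes & yes & yes & yes & yes & yes\\ \hline
$k=2$ & yes & yes & yes & yes & yes & yes & yes\\ \hline
$k=3$ & yes & no & no & no & no & no & no\\ \hline
$k=4$ & yes & yes & no & no & no & no & no\\ \hline
$k=5$ & yes & yes & yes & ? & ? & ? & no\\ \hline
$k=6$ & yes & yes & yes & yes & ? & ? & no\\ \hline
$k=7$ & yes & yes & yes & yes & yes & no & no\\ \hline
\end{tabular}}
\caption{Is every $(k+1)$-tuply monoidal $n$-category a center?}
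\label{table}
\end{figure}

\subsection{Removing Half-Braidings}

An operation on $\B$-modules that commutes with all module maps is multiplication by an object of $\B$. We would therefore like to build $\C$ from pairs consisting of a module and one of its objects, so that naturality forces every half-braiding to be the standard one. This fails for two reasons. The modules form a category one dimension too high, and this category has a center of its own.

We repair both defects by writing the category of free modules as a localization of a lower-dimensional category $X$ with trivial center. This step is in the spirit of the categorical models for loop spaces due to Thomason \cite{Thomason} and Fiedorowicz, Stelzer and Vogt \cite{FSV}. It requires an operad with no homotopy above degree $k$. For $k\le2$ the operad $E_k$ will do, since its spaces are aspherical. For $n\le k+1$ we may truncate $E_k$, thanks to the Eckmann--Hilton theorem of Schlank and Yanovski \cite{SY}.

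\subsection{Rotations}

The group $SO(k)$ acts on the collection of all $k$-tuply monoidal $n$-categories, and the center respects this action. An element of $\pi_jSO(k)$ with $j>k$ thus gives a higher automorphism of $\C$, and hence an invertible cell of $\Z(\C)$. If $\Z(\C)$ has no nontrivial invertible cells at the unit, the element must act trivially on $\Z(\C)$. Our counterexamples are categories on which it does not. This mechanism was suggested by the delooping theorems of Dwyer and Hess \cite{DH} and Ducoulombier and Turchin \cite{DT}, which relate Hochschild-type constructions to loop spaces of maps between operads.

\section{Definitions}

We use the language of \cite{HTT,HA}, and `$\infty$-category' means $(\infty,1)$-category. Fix an integer $n\ge1$, and let $\V$ be the cartesian closed $\infty$-category of small $(\infty,n)$-categories. For $n\le m\le\infty$, an \define{$(m,n)$-category} is an $(\infty,n)$-category whose spaces of $n$-morphisms with given boundary are $(m-n)$-truncated. A weak \define{$n$-category} is an $(n,n)$-category. Spaces of functors into an $(m,n)$-category are $m$-truncated. We write $X^\simeq$ for the underlying $\infty$-groupoid of $X$.

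\subsection{Centers}

Let $k\ge1$, and let $E_k$ be the little $k$-discs operad.

\begin{defn}
A \define{$k$-tuply monoidal $(m,n)$-category} is an $E_k$-algebra in $\V$ whose underlying object is an $(m,n)$-category. We write $\A=\Alg_{E_k}(\V)$.
\end{defn}

The additivity theorem \cite[Theorem 5.1.2.2]{HA} identifies $E_{k+1}$-algebras in $\V$ with monoids in $\A$. The delooping theorem \cite[\S6.3]{GH} provides a fully faithful functor $\BB^k$ from $\A$ to pointed $(\infty,n+k)$-categories. It preserves finite products, and every object of $\BB^k\C$ is equivalent to the base point. Its right adjoint $\Omega^k$ takes endomorphisms of the base point $k$ times.

\begin{defn}
The \define{centralizer} of a map $f\maps\C'\to\C$ in $\A$ is
\[ \Z(f)=\Omega^k\bigl(\Fun(\BB^k\C',\BB^k\C),\,\BB^kf\bigr). \]
Evaluation at the base point gives the forgetful functor $\Z(f)\to\C$. The \define{center} of $\C$ is $\Z(\C)=\Z(\id_\C)$. Composition makes it a monoid in $\A$, that is, an $E_{k+1}$-algebra.
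\end{defn}

The next lemma shows in particular that this is the center in Lurie's sense.

\begin{lma}\label{universal}
\begin{enumerate}
\item For $\D\in\A$, the space $\Map_\A(\D,\Z(f))$ is naturally the fiber over $f$ of the restriction map $\Map_\A(\D\times\C',\C)\to\Map_\A(\C',\C)$.
\item Actions on $\C$ of a monoid $\B$ in $\A$ correspond naturally to monoid maps $\B\to\Z(\C)$.
\item The fiber of $\Z(f)\to\C$ over the unit is the $\infty$-groupoid $\Omega^k(\Map_\A(\C',\C),f)$.
\end{enumerate}
\end{lma}

\begin{proof}
By adjunction, a map $\D\to\Z(f)$ is a functor $\BB^k\D\times\BB^k\C'\to\BB^k\C$ whose restriction to $\BB^k\C'$ is identified with $\BB^kf$. Such a functor is canonically pointed, and (1) follows because $\BB^k$ is fully faithful and preserves products. Likewise an action of $\B$ on $\C$ is an action of $\BB^k\B$ on $\BB^k\C$, or a monoid map $\BB^k\B\to\End(\BB^k\C)$. This gives (2).

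The fiber in (3) is $\Omega^k$ of the higher category of pointed functors. A transformation of any dimension is invertible if its components at objects are, and here all objects are equivalent to the base point. So the pointed functors form an $\infty$-groupoid, namely $\Map_\A(\C',\C)$.
\end{proof}

\subsection{Lax Monoidal Functors}

Let $X^\otimes\to E_k^\otimes$ be an $E_k$-monoidal $\infty$-category. We write $\Lax(X)$ for the $\infty$-category of lax $E_k$-monoidal functors $X\to\V$. By \cite[\S2.4.2]{HA} it is the full subcategory of $\Fun(X^\otimes,\V)$ on those $F$ for which the inert maps exhibit $F(x_1,\dots,x_r)$ as $\prod_i F(x_i)$. Products in $\Lax(X)$ are pointwise. We have $\Lax(\ast)=\A$, and we regard each $\D\in\A$ as a constant object of $\Lax(X)$.

We need monoidal versions of two standard constructions.

\begin{lma}\label{kan}
Let $f\maps X\to X'$ be an $E_k$-monoidal functor between small $E_k$-monoidal $\infty$-categories, and let $H\in\Lax(X')$. Suppose a map $G\to f^*H$ in $\Lax(X)$ exhibits the underlying functor of $H$ as the left Kan extension of that of $G$. Then for all $H'$ it induces an equivalence
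\[ \Map_{\Lax(X')}(H,H')\simeq\Map_{\Lax(X)}(G,f^*H'). \]
\end{lma}

\begin{proof}
It suffices to show that $H$ is the left Kan extension of $G$ along $f^\otimes$. Since $f^\otimes$ is a map of cocartesian fibrations over $E_k^\otimes$, this can be checked on fibers. There we are extending $(x_1,\dots,x_r)\mapsto\prod_i G(x_i)$ along $f^{\times r}$, and products in $\V$ preserve colimits in each variable.
\end{proof}

The lemma applies to $G=f^*H$ whenever $f$ is a localization, since restriction along a localization is fully faithful.

\begin{lma}\label{groth}
For a small $E_k$-monoidal $\infty$-category $X$ there is a functor $\int\maps\Lax(X)\to\A_{/X}$ with the following properties.
\begin{enumerate}
\item The objects of $\int F$ are pairs $(x,u)$ with $u\in F(x)$, tensored using the lax monoidal structure. The $(\infty,n-1)$-category of morphisms $(x,u)\to(x',u')$ lies over the space $X(x,x')$, with fiber $\hom_{F(x')}(f_!u,u')$ over $f$.
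\item The functor $\int$ preserves finite products and sends a constant $\D$ to $\D\times X$.
\item $\Map_{\Lax(X)}(F,F')$ is the union of those components of $\Map_{\A_{/X}}(\int F,\int F')$ that preserve cocartesian morphisms. These are the morphisms whose component $f_!u\to u'$ is an equivalence.
\end{enumerate}
\end{lma}

\begin{proof}
For $n=1$, unstraighten $F\maps X^\otimes\to\Cat$. The result is a cocartesian fibration of operads over $X^\otimes$, and hence over $E_k^\otimes$. An edge that is cocartesian over $X^\otimes$ factors as an edge cocartesian over $E_k^\otimes$ followed by a tuple of cocartesian morphisms. So all three claims follow from the straightening theorem.

In general, a complete $n$-fold Segal space is a complete Segal space in its first variable for every value of the others \cite[\S2]{JFS}. This embeds $\V$ fully in $\Fun((\Delta^{\rm op})^{n-1},\Cat)$, and we apply the case $n=1$ at each level. The resulting space of objects does not depend on the level. The morphisms are as in (1), and a family of $(\infty,n-1)$-categories over a space has an $(\infty,n-1)$-category as its total object. So the result lies in $\V$. The cocartesian morphisms at every level come from level zero, which gives (3).
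\end{proof}

By (1), if $X$ is an $(m,1)$-category and the values of $F$ are $(m,n)$-categories, then $\int F$ is an $(m,n)$-category.

\section{The Realization}

Let $\B$ be a $(k+1)$-tuply monoidal $(m,n)$-category, where $k\ge 1$ and
\[ k\le2\qquad\text{or}\qquad m\le k+1. \]
We shall construct a $k$-tuply monoidal $(m,n)$-category $\C$ with center $\B$.

If $m\le k-2$, we may take $\C=\B$. Indeed, $k$-tuply monoidal $(m,n)$-categories are then symmetric monoidal \cite[Corollary 5.1.1.7]{HA}, so their finite products are coproducts. Since $\Z(\B)$ is an $(m,n)$-category, Lemma~\ref{universal} shows that the action of $\B$ on itself gives an equivalence $\B\to\Z(\B)$.

From now on we assume $m\ge k-1$. Put $d=\min(m,k)\ge1$, and let $\Op=\tau_{\le d}E_k$ be the operad obtained by $d$-truncating the spaces of operations.

\begin{lma}
The $E_k$-algebra $\B$ in $\Mon(\V)$ extends to an $\Op$-algebra in $\Mon(\V)$.
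\end{lma}

\begin{proof}
If $k\le2$ the spaces $E_k(r)$ are 1-truncated, so $\Op=E_k$. Otherwise $m\le d+1$. Call a map of operads a $d$-equivalence if it induces equivalences on the $d$-truncations of all spaces of operations. By \cite[Theorem 1.0.2]{SY}, tensoring a $d$-equivalence of reduced operads with a $c$-connected reduced operad gives a $(d+c+2)$-equivalence. Since $E_1$ is $(-1)$-connected, $E_k\otimes E_1\to\Op\otimes E_1$ is a $(d+1)$-equivalence. These two operads therefore have the same algebras in $(m,n)$-categories.
\end{proof}

\subsection{Free Modules}

Let $\M$ be the $\infty$-category of left $\B$-modules in $\V$. Pairs consisting of a monoid and a module form a cocartesian fibration over $\Mon(\V)$, compatibly with products. Pulling it back along the $\Op$-algebra $\B$ makes $\M$ an $\Op$-monoidal $\infty$-category \cite[\S\S4.8.3, 4.8.5]{HA}. By construction the forgetful functor $U\maps\M\to\V$ is lax monoidal, and the monoid $\B\in\Mon(\A)$ acts on $U$ in $\Lax(\M)$.

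Extension of scalars along the unit of $\B$ is an $\Op$-monoidal left adjoint $L$ of $U$. The unit of this adjunction and the action give an equivalence of lax monoidal functors
\begin{equation}\label{UL}
 \B\times\id_\V\simeq UL.
\end{equation}

A strict $n$-category is \emph{gaunt} if its only invertible cells are identities. Gaunt $n$-categories form a full subcategory of $\V$, and spaces of functors into them are discrete \cite{BSP}. Let $\iota\maps\V_0\to\V$ be the inclusion of the gaunt $n$-categories with finitely many cells. The category $\V_0$ is closed under finite products. It is dense in $\V$, since it contains Joyal's category $\Theta_n$. Let $\M_0\subset\M$ be the full subcategory on the modules $L\theta$ with $\theta\in\V_0$. It is small and $\Op$-monoidal. From now on $U$ denotes the restriction to $\M_0$. Its values are $(m,n)$-categories.

\begin{lma}\label{yoneda}
For every $\D\in\A$, the action of $\B$ on $U$ induces an equivalence
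\[ \Map_\A(\D,\B)\longrightarrow\Map_{\Lax(\M_0)}(\D\times U,U). \]
\end{lma}

\begin{proof}
The left Kan extension of $\iota$ along $L\maps\V_0\to\M_0$ sends $M$ to the colimit of $\theta$ over all maps $L\theta\to M$, or equivalently all maps $\theta\to UM$. By density this colimit is $UM$. Hence $\D\times U$ is the left Kan extension of $\D\times\iota$. Lemma~\ref{kan} and \eqref{UL} identify the target of our map with
\[ \Map_{\Lax(\V_0)}(\D\times\iota,\B)\times\Map_{\Lax(\V_0)}(\D\times\iota,\iota), \]
and the map itself with $g\mapsto g\times\id_\iota$.

The first factor is $\Map_\A(\D,\B)$, by Lemma~\ref{kan} for $\V_0\to\ast$. Indeed, $\V_0$ has a terminal object, so the colimit of $\D\times\iota$ is $\D$.

The second factor is a set, since the targets are gaunt. An element is determined by its components $\phi_\theta\maps\D\times\theta\to\theta$, and these by their values on cells. We show by induction on $j$ that $\phi_\theta(v,c)=c$ for all $j$-cells $v$ of $\D$ and $c$ of $\theta$. By naturality we may assume that $\theta$ is the free $j$-cell and $c$ is its top cell. By induction $\phi_\theta(v,c)$ has the same boundary as $c$, and $c$ is the only such cell. Thus the second factor is a point.
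\end{proof}

\subsection{A Resolution}

Next we replace $\M_0$ by a category of lower dimension. A morphism in an $\infty$-category is an \emph{epimorphism} if precomposition with it is always an inclusion of components.

\begin{lma}\label{resolve}
There are a small $E_k$-monoidal $(d,1)$-category $X_0$ and an $E_k$-monoidal functor $q_0\maps X_0\to\M_0$ with the following properties.
\begin{enumerate}
\item The functor $q_0$ is a localization.
\item The space $X_0(1,1)$ is contractible.
\item Every object $x$ receives an epimorphism $f\maps x_1\otimes\dots\otimes x_r\to x$, with $r\ge1$, such that $q_0(f)$ is invertible and each $\Aut(x_a)$ is contractible.
\end{enumerate}
\end{lma}

\begin{proof}
The free $\Op$-monoidal $\infty$-category on a poset $P$ is
\[ \Fr(P)=\coprod_{r\ge0}\bigl(\Op(r)\times P^r\bigr)_{h\Sigma_r}, \]
which is a $(d,1)$-category. We first write $\M_0$ as a colimit of these.

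The forgetful functor from $\Op$-algebras in simplicial spaces is conservative and preserves sifted colimits. So every such algebra is the colimit of a diagram of free algebras on finite coproducts of simplices \cite[Corollary 4.7.3.18]{HA}. Apply this to the complete Segal space of $\M_0$, and then apply the localization from simplicial spaces to $\Cat$, which preserves colimits and finite products. Finally, replace the indexing category by a poset $I$ mapping cofinally to it \cite[\S4.2.3]{HTT}. We obtain $\M_0$ as the colimit in $\Alg_\Op(\Cat)$ of a diagram $i\mapsto\Fr(P_i)$ on $I$, where the $P_i$ are posets.

Let $J$ be the free completion of $I$ under finite coproducts. Its objects are finite families $j=(i_s)_{s\in S}$, and its morphisms are maps $\phi\maps S\to S'$ with $i_s\le i'_{\phi(s)}$. The left Kan extension of our diagram to $J$ is
\[ G(j)=\Fr\Bigl(\coprod_{s\in S}P_{i_s}\Bigr), \]
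and it has the same colimit. Since $J$ has finite coproducts it is sifted, so $\M_0$ is also the colimit of $G$ in $\Cat$.

A diagram of $E_k$-algebras on $J$ is the same as a lax $E_k$-monoidal functor on $(J,\sqcup)$ \cite[Theorem 2.4.3.18]{HA}. Put $X_0=\int G$. It is a $(d,1)$-category, because its fibers are and $J$ is an ordinary category. The colimit cocone gives an $E_k$-monoidal functor
\[ q_0\maps X_0\to J\times\M_0\to\M_0. \]
This is the localization at the cocartesian morphisms \cite[Corollary 3.3.4.3]{HTT}, which proves (1). The unit lies over the empty family, and $G(\emptyset)=\ast$, which proves (2).

For (3), let $x=(j,g)$ with $j=(i_s)_{s\in S}$. Write $g\simeq p_1\otimes\dots\otimes p_l$ with $p_a\in P_{i_{s(a)}}$. As the factors $x_a$ take the objects $(i_{s(a)},p_a)$, the objects $(i_s,1)$ for $s\in S$, and the unit. All have contractible automorphism spaces, since $I$ and the $P_i$ are posets. Their tensor product lies over a family $j'$ with an evident split epimorphism $j'\to j$, and the cocartesian lift $f$ of this map has target $x$. Precomposition with $f$ is a pullback of precomposition with $j'\to j$, so $f$ is an epimorphism. It is inverted by $q_0$ because it is cocartesian.
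\end{proof}

\subsection{The Base}

The category $X_0$ may have many central objects. We remove them by tagging each object with a configuration of discs.

Consider the $E_k$-monoidal envelope of the operad $E_k$ \cite[\S2.2.4]{HA}, that is, the $\infty$-category of active morphisms of $E_k^\otimes$ with target $\langle1\rangle$. Its objects are the powers $t^{\otimes r}$ of a terminal object $t$. Its underlying $\infty$-groupoid is the disjoint union, over $r\ge0$, of the spaces of unordered configurations of $r$ points in $\mathbb R^k$. For $k=1$ it is the category of finite linear orders, and we call it $Y$. For $k\ge2$ we let $Y$ be its homotopy $(k-1,1)$-category. In both cases $Y$ is an $E_k$-monoidal $(d,1)$-category, $Y(1,1)$ is contractible, and $Y^\simeq$ is $(k-1)$-truncated.

Let $X\subset X_0\times Y$ be the full subcategory on the unit and the pairs $(x,t^{\otimes r})$ with $r\ge1$. It is closed under tensor products, and $X(1,1)$ is contractible. The projection $X\to X_0$ has the fully faithful right adjoint $x\mapsto(x,t)$. Hence the composite $q\maps X\to X_0\to\M_0$ is a localization. We define
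\[ F=q^*U\in\Lax(X),\qquad \C={\textstyle\int}F,\qquad \pi\maps\C\to X. \]
Since $d\le m$, this is a $k$-tuply monoidal $(m,n)$-category. Its fiber over the unit is $\B$, and this fiber is a full subcategory because $X(1,1)$ is contractible.

\begin{lma}\label{trivial}
The centralizer $\Z(\pi)$ is trivial.
\end{lma}

\begin{proof}
We first show that every object of $\Z(\pi)$ lies over the unit of $X$. Suppose one lies over $(x,t^{\otimes r})$. Let $\D$ be the free $E_k$-algebra on one object $w$, and let $\pi_Y\maps\C\to Y$ be the second component of $\pi$. Lemma~\ref{universal}(1) gives a map $\psi\maps\D\times\C\to Y$ in $\A$ that extends $\pi_Y$ and sends $(w,1)$ to $t^{\otimes r}$. Let $1\to c$ be a cocartesian lift of $(1,1)\to(1,t)$.

If $k=1$, then $\psi$ gives isomorphisms $t^{\otimes r}\otimes\pi_Y(-)\cong\pi_Y(-)\otimes t^{\otimes r}$, which are necessarily identities. Naturality for $1\to c$ says that the two maps $t^{\otimes r}\to t^{\otimes(r+1)}$ omitting the last and the first element are equal. So $r=0$.

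If $k\ge2$, consider the map from $E_k(2)\simeq S^{k-1}$ to $(\D\times\C)^\simeq$ given by $e\mapsto e((w,1),(1,c))$. It is null-homotopic, because in each factor one input is the unit. Hence $e\mapsto e(t^{\otimes r},t)$ is null-homotopic in $Y^\simeq$. This is the sphere on which one point of a configuration travels around the other $r$. It lifts to the ordered configuration space, which is a covering space. If $r\ge1$, the direction from the first point to the last restricts on it to a map of degree $\pm1$. Its class in $\pi_{k-1}$ is then nonzero, and survives $(k-1)$-truncation. So again $r=0$, and the object lies over the unit.

As $X(1,1)$ is contractible, Lemma~\ref{universal}(3) now gives
\[ \Z(\pi)\simeq\Omega^k(\Map_\A(\C,X),\pi). \]
Since $d\le k$, spaces of functors into $X$ are $k$-truncated. So the right side is a set. Let $\delta$ be an element. Evaluating it at an object $c$ over $(x,y)$ gives a class
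\[ \delta_c\in\pi_k\bigl(X^\simeq,(x,y)\bigr)=\pi_{k}(X_0^\simeq,x)=\pi_{k-1}\Aut(x). \]
These classes determine $\delta$. To see this, note that $\Omega^k$ preserves limits and turns $k$-truncated spaces into sets. The space $\Map_\A(\C,X)$ is an end of the spaces $\Map(\C^r,X^s)$, so $\delta$ is determined by its image in $\pi_k\Map(\C,X)$. This space is in turn a limit of spaces $\Map(\theta,X)$ with $\theta\in\Theta_n$. Finally, restriction from $\theta$ to its objects has $(k-1)$-truncated fibers, so it is injective on $\pi_k$.

Since $\delta$ is a family of monoidal functors, $\delta_{c\otimes c'}$ is trivial whenever $\delta_c$ and $\delta_{c'}$ are. Moreover, if a morphism $c\to c'$ lies over $f\maps x\to x'$ in $X_0$, then
\[ f\circ\delta_c=\delta_{c'}\circ f\quad\text{in }\pi_{k-1}\bigl(X_0(x,x'),f\bigr). \]
If $f$ is an epimorphism and $\delta_c$ is trivial, it follows that $\delta_{c'}$ is trivial. If $f$ is an identity, then $\delta_c=\delta_{c'}$.

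Every object over $(x,y)$ maps to one over $(x,t)$ by a morphism over $\id_x$. So it suffices to consider $c=((x,t),u)$. Choose $f$ and $x_1,\dots,x_r$ as in Lemma~\ref{resolve}(3). The functor
\[ \prod_a U(q_0x_a)\longrightarrow U\bigl(q_0(x_1\otimes\dots\otimes x_r)\bigr)\simeq U(q_0x) \]
is essentially surjective, since by \eqref{UL} it has the form $\B^r\times\prod_a\theta_a\to\B\times\prod_a\theta_a$ with $r\ge1$. Hence there are objects $c_a$ over $(x_a,t)$ and a morphism $c_1\otimes\dots\otimes c_r\to c$ over $f$. Each $\delta_{c_a}$ is trivial because $\Aut(x_a)$ is contractible. Therefore $\delta_c$ is trivial, and so is $\delta$.
\end{proof}

\subsection{The Center of $\C$}

The monoid $\B$ acts on $F$ in $\Lax(X)$. By Lemma~\ref{groth}(2) it acts on $\C$ over $X$, and by Lemma~\ref{universal}(2) we obtain a map of $E_{k+1}$-algebras
\[ \Phi\maps\B\to\Z(\C). \]
Its composite with the forgetful functor is the inclusion of the fiber over the unit. We show that $\Map_\A(\D,\Phi)$ is an equivalence for every $\D\in\A$.

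By Lemma~\ref{universal}(1), a point of $\Map_\A(\D,\Z(\C))$ is a map $\psi\maps\D\times\C\to\C$ extending the identity. Composition with $\pi$ maps this space to $\Map_\A(\D,\Z(\pi))$, which is contractible by Lemma~\ref{trivial}. Hence $\Map_\A(\D,\Z(\C))$ is the fiber over the identity of
\[ \Map_{\A_{/X}}(\D\times\C,\C)\longrightarrow\Map_{\A_{/X}}(\C,\C). \]

Any $\psi$ in this fiber satisfies $\psi(v,c)\simeq\psi(v,1)\otimes c$, naturally in $c$. Tensoring with an object of $\C$ preserves cocartesian morphisms, so $\psi$ preserves them too. By Lemma~\ref{groth}, our space is therefore the fiber over the identity of
\[ \Map_{\Lax(X)}(\D\times F,F)\longrightarrow\Map_{\Lax(X)}(F,F). \]

Since $q$ is a localization, Lemma~\ref{kan} lets us replace $X$ and $F$ by $\M_0$ and $U$. By Lemma~\ref{yoneda}, the action of $\B$ then identifies the source with $\Map_\A(\D,\B)$ and the target with $\Map_\A(\ast,\B)$, which is contractible. Thus $\Phi$ is an equivalence, and we have proved the following.

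\begin{thm}\label{realize}
Let $1\le n\le m\le\infty$ with $n$ finite, and let $k\ge1$. Suppose that $k\le2$ or $m\le k+1$. For every small $(k+1)$-tuply monoidal $(m,n)$-category $\B$ there are a small $k$-tuply monoidal $(m,n)$-category $\C$ and an equivalence $\B\simeq\Z(\C)$ of $(k+1)$-tuply monoidal $(m,n)$-categories. Moreover, the forgetful functor $\Z(\C)\to\C$ is fully faithful.
\end{thm}

Taking $m=n$ gives the positive entries of Figure~\ref{table}. The case $n=0$, which we have excluded, only says that a commutative monoid is its own center.

\section{The Obstruction}

We now show that the hypothesis of Theorem~\ref{realize} cannot be dropped for any $k\ge3$.

\begin{thm}\label{obstruct}
Let $k\ge3$. Let $m\ge k+2$ if $k\equiv0,3\pmod4$, and $m\ge k+11$ otherwise. There is a $(k+1)$-tuply monoidal $(m,1)$-category that is not equivalent to the center of any $k$-tuply monoidal $(\infty,n)$-category, for any $n$.
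\end{thm}

An $(m,1)$-category is in particular an $m$-category, so this gives the negative entries of Figure~\ref{table} for $k\ge3$. The proof occupies the rest of this section. We may assume that $m$ is finite.

\subsection{Rotating a Center}

The groups $SO(k)\subset SO(k+1)$ act on the little discs operads, and hence on their algebras. The additivity equivalence $\Mon(\A)\simeq\Alg_{E_{k+1}}(\V)$ is induced by taking products of embeddings, and is $SO(k)$-equivariant \cite[\S5.4.2]{HA}. Each $E_{k+1}$-algebra $\B$ has an orbit map
\[ o_\B\maps SO(k)\longrightarrow\Mon(\A)^\simeq. \]

\begin{lma}\label{rotate}
Suppose that $\B\simeq\Z(\C)$, and that the space of $\otimes$-invertible objects of $\B$ is contractible. Then $o_\B$ is zero on $\pi_j$ for all $j>k$.
\end{lma}

\begin{proof}
By Lemma~\ref{universal}(2), the center is characterized by a universal property in $\A$ that refers only to products. So $\Z\maps\A^\simeq\to\Mon(\A)^\simeq$ is equivariant for any group acting on $\A$. Thus $o_\B$ is the composite of $\Z$ with the orbit map of $\C$.

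By its definition, $\Z(\C)$ depends only on the unpointed $(\infty,n+k)$-category $K=\BB^k\C$. Hence $o_\B$ factors through the component of $K$ in the space of $(\infty,n+k)$-categories. For $j>k$, the $j$th homotopy group of that component is
\[ \pi_{j-1}\Aut(K)=\pi_{j-1-k}\,\Omega^k\Aut(K). \]
But $\Omega^k\Aut(K)$ is the space of $\otimes$-invertible objects of $\Z(\C)$.
\end{proof}

\subsection{The Counterexample}

Let $\beta\maps\RP^k\to W$ be the $m$-truncation of $\RP^k$. Let $P$ be the face poset of a triangulation of $\RP^k$, so that $\beta$ gives a functor $P\to W$. Let $R\to[1]$ be the cocartesian fibration classified by this functor. Then $R$ is an $(m,1)$-category containing $P$ and $W$ as full subcategories.

The purpose of $P$ is to make $W$ rigid. Functors in the identity component of $\Aut(R)$ lie over $[1]$ and preserve cocartesian morphisms. So this component is a component of
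\[ \Map(P,P)\times_{\Map(P,W)}\Map(W,W). \]
The map $\Map(W,W)\to\Map(P,W)$ is an equivalence, and $\Map(P,P)$ is discrete. The identity component of $\Aut(R)$ is therefore contractible.

Let $D$ be the open unit ball in $\mathbb R^{k+1}$, and put
\[ \B_m=\{1\}\sqcup D\sqcup R\sqcup\{z\}. \]
We regard this as a quasicategory, replacing spaces by their singular complexes. Give the four pieces the weights $0,1,2,\infty$. A configuration of little discs $(e_1,\dots,e_r)$ acts on a tuple of inputs as follows.
\begin{itemize}
\item If the total weight is $0$, the output is $1$. If it is at least $3$, the output is $z$.
\item If the only input other than $1$ is $u\in D$, in place $i$, the output is $e_i(u)\in D$.
\item If the only input other than $1$ lies in $R$, the output is that input.
\item If the only inputs other than $1$ are $u,u'\in D$, in places $i,i'$, the output is $\beta(\ell)\in W\subset R$, where $\ell$ is the line spanned by $e_i(u)-e_{i'}(u')$.
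\end{itemize}
Translations and dilations do not change $\ell$, so this is a strict action of $E_{k+1}$. Thus $\B_m$ is a $(k+1)$-tuply monoidal $(m,1)$-category. Its space of $\otimes$-invertible objects is the point $\{1\}$.

\begin{defn}
A class $\alpha\in\pi_jSO(k)$ with $j>k$ is \define{visible at level $m$} if the map $g\mapsto\beta\circ g$ sends it to a nonzero element of $\pi_j(\Map(\RP^k,W),\beta)$.
\end{defn}

\begin{lma}\label{visible}
If some class is visible at level $m$, then $\B_m$ is not a center.
\end{lma}

\begin{proof}
Let $T$ be the space of $E_{k+1}$-structures on the underlying $\infty$-category of $\B_m$. It is the fiber of $\Mon(\A)^\simeq\to\V^\simeq$, and the orbit map lifts to it. Since $D$ is contractible and $R$ is rigid, the identity component of the automorphism space of this underlying category is contractible. Hence $\pi_jT\to\pi_j\Mon(\A)^\simeq$ is injective for $j\ge1$.

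Evaluating binary operations on two copies of the origin of $D$ gives a map
\[ T\longrightarrow\Map\bigl(E_{k+1}(2)_{h\Sigma_2},\B_m^\simeq\bigr)\simeq\Map(\RP^k,\B_m^\simeq). \]
It sends the structure rotated by $g$ to $\beta\circ g$, and $W$ is a component of $\B_m^\simeq$. So the orbit map is nonzero on a visible class. Now apply Lemma~\ref{rotate}.
\end{proof}

\subsection{Finding Visible Classes}

Let $S^a\subset S^k$ be a great sphere, and let $Q_a$ be the space of maps $S^a\to S^k$ that commute with the antipodal maps. Restriction of rotations gives a map $SO(k+1)\to Q_a$.

\begin{lma}\label{restrict}
Let $j>k$. If $\alpha\in\pi_jSO(k)$ has nonzero image in $\pi_jQ_a$, then it is visible at every level $m\ge j+a$.
\end{lma}

\begin{proof}
The map $Q_a\to\Map(\RP^a,\RP^k)$ is a covering of its image. The map $\Map(\RP^a,\RP^k)\to\Map(\RP^a,W)$ has $(m-a)$-connected fibers. So both are injective on $\pi_j$, and $\alpha$ remains nonzero even after restriction to $\RP^a$.
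\end{proof}

Write $P_b^c$ for the suspension spectrum of $\RP^c/\RP^{b-1}$. For an element $\theta$ of the stable stem $\pi_s^S$, write $\theta[b]\in\pi_{b+s}P_b^c$ for its image under the inclusion of the bottom cell.

\begin{lma}\label{stiefel}
Let $\theta\in\pi_s^S$, and suppose that $s+2\le b<k<b+s$. If $\theta[b]$ is nonzero in $P_b^k$ and zero in $P_b^c$ for some $c$, then some class is visible at every level $m\ge k+s$.
\end{lma}

\begin{proof}
Put $j=b+s$, so that $k<j\le2b-2$. In this range $\pi_j(SO(c+1)/SO(b))\cong\pi_jP_b^c$, compatibly for all $c\ge b$ \cite{James}. Thus $\theta\in\pi_jS^b$ dies in $SO(c+1)/SO(b)$, and its boundary in $\pi_{j-1}SO(b)$ vanishes. So it lifts to a class $\alpha\in\pi_jSO(b+1)$, which we map to $\pi_jSO(k)$.

By hypothesis, $\alpha$ is nonzero in the Stiefel manifold $SO(k+1)/SO(b)$. This is the space of linear isometries $S^a\to S^k$, where $a=k-b$. Its inclusion in $Q_a$ is an isomorphism on $\pi_j$ for $j\le2b-2$, by Haefliger and Hirsch \cite[\S1]{HH}. Now apply Lemma~\ref{restrict}.
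\end{proof}

In $\RP^\infty$ the $c$-cell attaches to the $(c-1)$-cell with degree $1+(-1)^c$, and $\Sq^ix^b=\binom bi x^{b+i}$. We use the following facts about stable stems \cite{Toda}. The groups $\pi_4^S$ and $\pi_5^S$ vanish. The groups $\pi_2^S$ and $\pi_6^S$ have order two, with generators $\eta^2$ and $\nu^2$. The group $\pi_7^S$ is generated by $\sigma$, and $\pi_8^S\cong(\mathbb Z/2)^2$ by $\eta\sigma$ and $\varepsilon$. Finally, $\langle\eta,2,\nu^2\rangle=\{\varepsilon,\varepsilon+\eta\sigma\}$.

\medskip\noindent
\define{The case $k\equiv0,3\pmod4$, $k\ge7$.}
Take $b=k-1$ and $\theta=\eta^2$. Since $\eta^2$ is not divisible by $2$, the class $\eta^2[b]$ is nonzero in $P_b^{b+1}$. Here $\Sq^2x^b\ne0$. If $b$ is odd, the $(b+2)$-cell is therefore attached by $\eta[b]$. If $b$ is even, it is attached to $S^b\vee S^{b+1}$ by $(\eta,2)$. In both cases the attaching map composed with $\eta$ is $\eta^2[b]$, which thus dies in $P_b^{b+2}$. Lemma~\ref{stiefel} applies for $m\ge k+2$.

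\medskip\noindent
\define{The case $k\equiv2\pmod4$, $k\ge14$.}
Take $\theta=\nu^2$, with $b=k-1$ if $k\equiv6\pmod8$ and $b=k-3$ if $k\equiv2\pmod8$. Then $b\equiv5,7\pmod8$. Since $\pi_4^S=\pi_5^S=0$ and $2\nu^2=0$, the class $\nu^2[b]$ is nonzero in $P_b^{b+3}$, and hence in $P_b^k$.

As $b+4$ is odd, the attaching map of the $(b+4)$-cell comes from some $\phi\in\pi_{b+3}P_b^{b+2}$. This group is generated by $\nu[b]$ and composites with $\eta$. Indeed, that is true for the Moore spectrum $P_b^{b+1}$. The $(b+2)$-cell either splits off, or is attached by $\eta[b]$ and contributes no new generator because $\eta^2[b]\ne0$ in $P_b^{b+1}$. So we can write $\phi=l\,\nu[b]+\chi\eta$ with $l\in\mathbb Z$. The term $\chi\eta$ contributes nothing to $\Sq^4x^b$, and $\Sq^4x^b\neq0$, so $l$ is odd. Since $\eta\nu=0$ we get $\phi\nu=\nu^2[b]$, which thus dies in $P_b^{b+4}$. Lemma~\ref{stiefel} applies for $m\ge k+6$.

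\medskip\noindent
\define{The case $k\equiv1\pmod4$, $k\ge13$.}
Take $b=k-2\equiv3\pmod4$ and $\theta=\varepsilon$. Now $P_b^{b+2}$ is the cofiber of $(2,\eta)\maps S^b\vee S^{b+1}\to S^b$. The only nonzero element of $\pi_8^S$ that it kills is $\eta\sigma$, so $\varepsilon[b]\ne0$ there.

Since $\Sq^2x^{b+1}=0$, the attaching map of the $(b+3)$-cell comes from a class $\phi\in\pi_{b+2}(S^b\cup_\eta e^{b+2})$, of degree $2$ on the top cell. Then $\phi\nu^2$ lies in $\langle\eta,2,\nu^2\rangle[b]$, so it equals $\varepsilon[b]$. Thus $\varepsilon[b]$ dies in $P_b^{b+3}$, and Lemma~\ref{stiefel} applies for $m\ge k+8$.

\medskip\noindent
\define{The cases $k=3,4$.}
The class $\eta^2\in\pi_{k+1}S^{k-1}$ lifts to some $\alpha\in\pi_{k+1}SO(k)$, because $SO(3)\to S^2$ has circle fibers and $SO(4)\to S^3$ has a section. Choose $S^1\subset S^k$ through the pole fixed by $SO(k)$. Evaluation at this pole is a fibration $Q_1\to S^k$ with fiber $\Omega S^k$. It receives a map from the unit tangent bundle of $S^k$, which on fibers is the suspension map $S^{k-1}\to\Omega S^k$.

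So the image of $\alpha$ comes from the nonzero class $\eta^2\in\pi_{k+1}\Omega S^k$. The boundary map $\pi_{k+2}S^k\to\pi_{k+1}\Omega S^k$ is zero, since its source is generated by the suspension class $\eta^2$ and the boundary of the identity is $0$ or $\pm2$. Hence $\alpha$ is nonzero in $Q_1$, and Lemma~\ref{restrict} applies for $m\ge k+2$.

\medskip\noindent
\define{The cases $k=5,6,9,10$.}
Put $i=2$ if $k=5,6$, and $i=3$ if $k=9,10$. Then $2i+1\le k<4i-1$. Away from the prime $2$, the quotient $SO(2l+1)/SO(2l-1)$ is a sphere of dimension $4l-1$. So $\pi_{4i-1}SO(2i+1)\to\pi_{4i-1}SO$ is an isomorphism at the prime $3$. The image of the stable $J$-homomorphism has order $240$ in degree $7$ and $504$ in degree $11$ \cite{Adams}, and both are divisible by $3$.

Hence some $\alpha\in\pi_{4i-1}SO(k)$ has nonzero stable $J$-image. It is then nonzero in $\Map(S^k,S^k)$, and so in $Q_k$. Lemma~\ref{restrict} applies for $m\ge k+7$ if $k=5,6$, and for $m\ge k+11$ if $k=9,10$.

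\medskip
These cases cover all $k\ge3$. Together with Lemma~\ref{visible} they prove Theorem~\ref{obstruct}. \qed

\section{Conclusions}

We now know exactly which rows and which columns of the periodic table consist entirely of centers. The answer to our question is yes for all $n$ precisely when $k=1,2$, and it is yes for all $k\ge1$ precisely when $n\le4$. Several matters remain open.

1) For $k\ge5$ with $k\equiv1,2\pmod4$, we have not decided the question in a band of at most nine values of $n$, beginning with $n=k+2$. Lemma~\ref{rotate} uses nothing about $SO(k)$ except that it acts on the category of algebras. For $n$-categories one could use instead the automorphisms of the truncated operad $\tau_{\le n}E_k$, which may give further obstructions in this band.

2) Our theorems concern the center given by the general definition. The semistrict formulas of Baez, Neuchl and Crans were designed to model it when $n=2$. A formal comparison of the two, including the braidings, is posed as a problem by Stenzel \cite{Stenzel}, and we have not supplied one. With such a comparison, Theorem~\ref{realize} would transfer directly to those formulas.

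3) The category $\C$ that we construct has infinitely many objects, lacks duals, and has noninvertible morphisms even when $\B$ is a groupoid. For applications to topological quantum field theory one would like to know which braided monoidal 2-categories are centers of monoidal 2-categories with duals. Our method does not address this.

\end{document}
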